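# Cohomological construction of dynamical twists and quantized enveloping algebras

Claude

*Autonomous unpublished manuscript*

**Abstract.** Let $\mathfrak g$ be a finite dimensional Lie algebra and $Z\in\wedge^3\mathfrak g$ an invariant element. Donin and Shnider quantized a constant solution of the Yang–Baxter equation with right hand side $Z$ by a twist, provided that a certain third cohomology group vanishes. We construct one associativity constraint, depending only on $(\mathfrak g,Z)$, for which no cohomological hypothesis is needed and the solution may be dynamical. If $\mathfrak l\subset\mathfrak g$ is any subalgebra with an invariant complement, then every modified classical dynamical $r$-matrix over $\mathfrak l^*$ is the classical limit of a dynamical twist. The $r$-matrix may be formal, or holomorphic or smooth on a star-shaped neighbourhood of the origin. This proves a conjecture of Enriquez and Etingof for all such bases, abelian or not. In the constant case the twist has all the symmetries that Donin and Shnider obtained for the Drinfeld–Jimbo $r$-matrix. As an application we quantize all reductive Poisson homogeneous spaces of coboundary Poisson–Lie groups.

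## §0 Introduction

One way to build a quantum group is to keep the algebra $U\mathfrak g[[h]]$ and deform only the tensor product of its modules. This takes two pieces of data, an associativity constraint and a twist which trivializes it. We begin with the equations they satisfy.

The ground field $k$ has characteristic zero, and Lie algebras are finite dimensional. Superscripts denote tensor legs, and legs not separated by a comma are joined by the standard coproduct. Thus $J^{1,2}=J\otimes1$ and $J^{12,3}=(\Delta\otimes\mathrm{id})J$. We put $\operatorname{Alt}=\sum_w\operatorname{sgn}(w)\,w$, summed over permutations of the legs. An element is *counital* if applying the counit $\epsilon$ to any one leg gives $1$.

Fix $Z\in(\wedge^3\mathfrak g)^{\mathfrak g}$. A *quantization of $Z$* is an invariant counital element $\Phi=1+h^2\Phi_2+\dots$ of $U\mathfrak g^{\otimes3}[[h]]$ with $\operatorname{Alt}\Phi_2=Z$ and
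$$\Phi^{1,2,34}\Phi^{12,3,4}=\Phi^{2,3,4}\Phi^{1,23,4}\Phi^{1,2,3}.\tag1$$
For $f\in\wedge^2\mathfrak g$ let $\operatorname{CYB}(f)=[f^{1,2},f^{1,3}]+[f^{1,2},f^{2,3}]+[f^{1,3},f^{2,3}]$. If $\operatorname{CYB}(f)=Z$, a *twist* quantizing $f$ is a counital $J=1+\frac h2f+O(h^2)$ such that
$$\Phi\,J^{12,3}J^{1,2}=J^{1,23}J^{2,3}.\tag2$$
Then $J^{-1}\Delta J$ is a coassociative coproduct on the undeformed algebra $U\mathfrak g[[h]]$.

For the dynamical version, let $\mathfrak l\subset\mathfrak g$ be a subalgebra with basis $l_i$. We use the $l_i$ as coordinates on $\mathfrak l^*$, with partial derivatives $\partial_i$. Let $\mathcal O$ be one of the following algebras:

- formal power series on $\mathfrak l^*$;
- holomorphic functions ($k=\mathbb C$) or smooth functions ($k=\mathbb R$) on an open subset of $\mathfrak l^*$ which is star-shaped with respect to $0$.

A *modified classical dynamical $r$-matrix* is an element $\rho\in(\wedge^2\mathfrak g\otimes\mathcal O)^{\mathfrak l}$ such that
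$$\operatorname{CYB}(\rho)-\sum_i\big(l_i^{1}\,\partial_i\rho^{2,3}-l_i^{2}\,\partial_i\rho^{1,3}+l_i^{3}\,\partial_i\rho^{1,2}\big)=Z.\tag3$$
A *dynamical twist* quantizing $\rho$ is a counital $J=1+\frac h2\rho+O(h^2)$ in $(U\mathfrak g^{\otimes2}\otimes\mathcal O)^{\mathfrak l}[[h]]$ such that
$$\Phi\,J^{12,3}J^{1,2}_{(3)}=J^{1,23}J^{2,3}.\tag4$$
Here functions are multiplied by the PBW star product, and the subscript denotes the shift
$$g_{(3)}=\sum_{m\ge0}\frac{h^m}{m!}\sum_{i_1,\dots,i_m}(l_{i_1}\cdots l_{i_m})^{3}\;\partial_{i_1}\cdots\partial_{i_m}g$$
(the superscript $3$ is a leg). For $\mathfrak l=0$, equation (4) is equation (2).

Donin and Shnider [DS, Theorem 3.1] solved (2) when an invariant part of the Chevalley–Eilenberg group $H^3(\mathfrak g^*_f)$ vanishes. They verified this for the Drinfeld–Jimbo $r$-matrix and found a twist with several symmetries [DS, Theorem 4.1]. The existence question for constant $f$ was later settled by Etingof and Kazhdan [EK] in the quasitriangular case, and by Enriquez and Halbout [EH] for coboundary Lie bialgebras.

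Enriquez and Etingof conjectured that every solution of (3) has a formal twist quantization [EE1, Conjecture 4.3]. They proved this for $\mathfrak l=\mathfrak g$. Particular families were quantized in [ESS], [EE2], [X] and [AC]. The general results closest to ours concern the *reductive case*, in which $\mathfrak l$ has an $\mathfrak l$-invariant complement in $\mathfrak g$. Calaque [C] proved the formal conjecture in this case for $Z=0$, and asked about the quasitriangular case. Halbout [H] treated abelian $\mathfrak l$, under the assumption that $Z=\operatorname{CYB}(r)$ for some constant $r$.

Our main result, Theorem 4.1, solves (4) in the whole reductive case. The element $Z$ is arbitrary, $\mathfrak l$ need not be abelian, $\rho$ need not be formal, and one $\Phi$ serves for all $\mathfrak l$ and $\rho$. We do not settle the conjecture for bases without an invariant complement.

The proof is by obstruction theory, as in [DS], and uses no formality theorem. The cohomology groups containing the obstructions need not vanish. We show that the obstructions themselves vanish, by working in the double $\mathfrak d$ of $(\mathfrak g,Z)$ with an $R$-matrix whose first leg lies in $U\mathfrak g$. The braiding then confines some legs of each obstruction to a subspace, and antisymmetry confines the others.

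Several ingredients are borrowed. Induced modules were used as coalgebras in Drinfeld's category in [EK], and in greater generality in [LS] and [SS]. The Lagrangian subalgebra attached to a homogeneous space comes from [Dr3] and [KM]. The reduction of a dynamical problem to its value at the origin appears in [ES] and [C]. Antisymmetrizing a hexagon identity in two legs is a device of Drinfeld, and the secondary obstruction of §4 extends the one in [DS].

The paper is arranged as follows. In §1 we collect facts on coalgebra cohomology and on the double. In §2 we construct $\Phi$. In §3 we solve the twist equation modulo $\mathfrak l$; for $\mathfrak l=0$ this gives the theorem of Donin and Shnider with no hypothesis. In §4 we construct dynamical twists, and §5 contains applications.

## §1 Preliminary cohomological remarks

We write $u_n$ for the coefficient of $h^n$ in a series $u$, and $\hat u$ for the result of replacing $h$ by $-h$. We identify $\wedge^pV$ with the antisymmetric tensors.

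Let $C$ be a coalgebra with a grouplike element $1$, and let $\bar C=\ker\epsilon$. The normalized Cartier complex consists of the spaces $\bar C^{\otimes p}$, with
$$\delta u=u^{2,\dots,p+1}+\sum_{i=1}^p(-1)^iu^{1,\dots,i\,i+1,\dots,p+1}+(-1)^{p+1}u^{1,\dots,p}.$$
For the symmetric coalgebra $C=\operatorname{Sym}V$, let $\mathbf a$ be the projection onto $V^{\otimes p}$ followed by $\frac1{p!}\operatorname{Alt}$. Both $\mathbf a$ and $\operatorname{Alt}$ annihilate coboundaries. The cohomology is $\wedge V$, and $\mathbf a$ selects the antisymmetric representative of a class [Dr1]. In particular $p!\,\mathbf a(u)=\operatorname{Alt}u$ for a cocycle $u$.

**Lemma 1.1.** *There is an operator $\kappa$ of degree $-1$, natural in $V$ and commuting with the action of $\mathfrak{gl}(V)$, such that*
$$u=\mathbf a(u)+\delta\kappa u+\kappa\delta u.$$
*If $W\subset V$ is a subspace and $\delta u\in(\operatorname{Sym}W)^{\otimes(p+1)}$, then $u\equiv\mathbf a(u)+\delta\kappa u$ modulo $(\operatorname{Sym}W)^{\otimes p}$.*

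**Proof.** The part of the complex of polynomial degree $n$ is $Y_n\otimes_{S_n}V^{\otimes n}$, where $Y_n$ is the multilinear part for $V=\mathbb Q^n$. The chain map $1-\mathbf a$ is zero on the cohomology of $Y_n$. By Maschke's theorem it is null-homotopic by an $S_n$-equivariant homotopy, which defines $\kappa$. The last assertion follows from naturality for the inclusion $W\to V$. ∎

Let $\mathfrak b$ be a subalgebra of a Lie algebra $\mathfrak a$, and let $\mathfrak q$ be a complementary subspace. Symmetrization gives a coalgebra isomorphism $\operatorname{Sym}\mathfrak q\to U\mathfrak a/U\mathfrak a\,\mathfrak b$. It therefore gives a coalgebra section $s$ of the projection $U\mathfrak a\to U\mathfrak a/U\mathfrak a\,\mathfrak b$. Both maps commute with automorphisms and derivations preserving $\mathfrak b$ and $\mathfrak q$. An element $x\in\mathfrak b$ acts on the quotient by the operator induced by $\operatorname{ad}x$. We apply Lemma 1.1 to enveloping algebras and their quotients through these identifications.

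The *double* of $(\mathfrak g,Z)$ is the Lie algebra $\mathfrak d=\mathfrak g\oplus\mathfrak g^*$, in which $\mathfrak g$ is a subalgebra and
$$[x,\xi]=\operatorname{ad}^*_x\xi,\qquad[\xi,\eta]=-(\xi\otimes\eta\otimes\mathrm{id})Z\qquad(x\in\mathfrak g,\ \xi,\eta\in\mathfrak g^*).$$
The Jacobi identity follows from the invariance of $Z$, and the natural symmetric pairing on $\mathfrak d$ is invariant. Let $c=\sum e_a\otimes e^a\in\mathfrak g\otimes\mathfrak g^*$ be the canonical element. Then $c$ is $\mathfrak g$-invariant, $t=c+c^{2,1}$ is $\mathfrak d$-invariant, and
$$[c^{1,3},c^{2,3}]=-Z.\tag5$$
The group $\Gamma$ of automorphisms of $\mathfrak g$ fixing $Z$ acts on $\mathfrak d$ and fixes $c$. The automorphism $\sigma$ of $\mathfrak d$, equal to $1$ on $\mathfrak g$ and to $-1$ on $\mathfrak g^*$, sends $t$ to $-t$.

We use Drinfeld's theorem on associators in the following form ([Dr2]; see also [BN]). There is an even series $\Psi(x,y)=1+\frac1{24}[x,y]+\dots$ in two noncommuting variables, with rational coefficients, having the following property. For every Lie algebra with an invariant symmetric tensor $t$, the element $\Psi=\Psi(ht^{1,2},ht^{2,3})$ is counital and satisfies $\Psi^{3,2,1}\Psi=1$. Moreover $\Delta$, $\Psi$ and $e^{ht/2}$ define a quasitriangular quasi-bialgebra structure on the $h$-adic enveloping algebra.

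Twisting by a counital $E\in1+hU\mathfrak d^{\otimes2}[[h]]$ gives another such structure [Dr1], namely $\Delta_E=E\Delta E^{-1}$ together with
$$\Phi=E^{2,3}E^{1,23}\,\Psi\,(E^{1,2}E^{12,3})^{-1},\qquad R=E^{2,1}e^{ht/2}E^{-1}.\tag6$$
Thus $\Phi$ and $R$ are counital, $\Phi$ satisfies the pentagon identity relative to $\Delta_E$, and
$$(\Delta_E\otimes\mathrm{id})R=\Phi^{3,1,2}R^{1,3}(\Phi^{1,3,2})^{-1}R^{2,3}\Phi,\tag{7a}$$
$$(\mathrm{id}\otimes\Delta_E)R=(\Phi^{2,3,1})^{-1}R^{1,3}\Phi^{2,1,3}R^{1,2}\Phi^{-1}.\tag{7b}$$
If $E$ is $\mathfrak g$-invariant, then so are $\Phi$ and $R$, and $\Delta_E=\Delta$ on $U\mathfrak g$.

**Lemma 1.2** (cf. [EK], [LS]). *Let $\mathfrak b\subset\mathfrak d$ be a Lagrangian subalgebra and $N=U\mathfrak d/U\mathfrak d\,\mathfrak b$. Then $e^{ht/2}$ fixes $\Delta(N)$ pointwise, and $\Psi$ fixes $(\Delta\otimes\mathrm{id})\Delta(N)$ pointwise.*

**Proof.** Since $t\in\mathfrak b\otimes\mathfrak d+\mathfrak d\otimes\mathfrak b$, it annihilates $1\otimes1\in N\otimes N$. So $e^{ht/2}$ fixes $1\otimes1$ and $\Psi$ fixes $1\otimes1\otimes1$. Both commute with the action of $\mathfrak d$, and $1$ generates $N$. ∎

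Finally, let $S$ be the antipode, and let $\tau$ be the involutive antiautomorphism $u\mapsto S^{\otimes p}(u^{p,\dots,1})$ of $U\mathfrak g^{\otimes p}$. It commutes with $\mathbf a$, and acts by $-1$ on $\wedge^2\mathfrak g$ and by $+1$ on $\wedge^3\mathfrak g$. It takes solutions of (1) to solutions of (1).

## §2 Construction of the associativity constraint

In this section we twist $\Psi$ from $\mathfrak d$ into $\mathfrak g$. Put $M=U\mathfrak d/U\mathfrak d\,\mathfrak g\cong\operatorname{Sym}\mathfrak g^*$.

**Theorem 2.1.** *There is a counital element $E=1+\frac h4(c^{2,1}-c)+O(h^2)$ of $U\mathfrak d^{\otimes2}[[h]]$, invariant under $\mathfrak g$ and $\Gamma$, such that, in the notation (6):*

*(a) $\Phi\in U\mathfrak g^{\otimes3}[[h]]$;*

*(b) $R\in(U\mathfrak g\otimes U\mathfrak d)[[h]]$;*

*(c) $E(1\otimes1)=1\otimes1$ in $(M\otimes M)[[h]]$;*

*(d) $\tau\Phi=\Phi$;*

*(e) $\hat E^{2,1}=E=\sigma(\hat E)$.*

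*The element $\Phi$ is a $\Gamma$-invariant quantization of $Z$, and $\hat\Phi=\Phi$, $\Phi^{3,2,1}\Phi=1$, $S^{\otimes3}(\Phi)\,\Phi=1$.*

**Proof.** For $E=1+\frac h4(c^{2,1}-c)$ we have $\Phi_1=0$ and $R_1=c$, so (a)–(d) hold modulo $h^2$, and (e) holds exactly.

Suppose that $E$ is counital, invariant, satisfies (e), and satisfies (a)–(d) modulo $h^n$, with $n\ge2$. Adding $h^ne$ to $E$, for a normalized cochain $e$, changes $\Phi_n$ by $\delta e$ and $R_n$ by $e^{2,1}-e$. We make four corrections of this kind. Each is given by a formula which commutes with $\mathfrak g$ and $\Gamma$, so invariance is preserved.

*Condition (a).* The coefficients of $\Phi$ of order less than $n$ lie in $U\mathfrak g^{\otimes3}$, and $\Delta_E=\Delta$ on $U\mathfrak g$. The pentagon identity therefore gives $\delta\Phi_n\in U\mathfrak g^{\otimes4}$. Take $e=-\kappa\Phi_n$. By Lemma 1.1, after this correction $\Phi_n\equiv a$ modulo $U\mathfrak g^{\otimes3}$, for some $a\in\wedge^3\mathfrak d$.

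Now take the coefficient of $h^n$ in (7a) modulo $U\mathfrak g\otimes U\mathfrak g\otimes U\mathfrak d$. By (a) and (b) modulo $h^n$, all terms built from lower coefficients drop out. What remains is
$$R_n^{12,3}-R_n^{1,3}-R_n^{2,3}\equiv3a.\tag8$$
The left side is symmetric in the first two legs and the right side is antisymmetric. Hence both sides are congruent to zero, and $a\in\mathfrak g\otimes\mathfrak g\otimes\mathfrak d$. Since $a$ is totally antisymmetric, $a\in\wedge^3\mathfrak g$. Thus (a) holds modulo $h^{n+1}$.

*Condition (d).* The elements $\Phi$ and $\tau\Phi$ satisfy (1) modulo $h^{n+1}$ and agree modulo $h^n$. So $\xi=\tau\Phi_n-\Phi_n$ is a cocycle for $U\mathfrak g$. We have $\mathbf a(\xi)=0$, because $\tau=1$ on $\wedge^3\mathfrak g$. The correction $e=\frac12\kappa\xi$ replaces $\Phi_n$ by $\frac12(\Phi_n+\tau\Phi_n)$, which gives (d) and preserves (a).

*Condition (c).* Write $E(1\otimes1)\equiv1\otimes1+h^n\omega$ modulo $h^{n+1}$. Apply the identity $\Phi E^{1,2}E^{12,3}=E^{2,3}E^{1,23}\Psi$ to $1\otimes1\otimes1\in M^{\otimes3}$. This vector is fixed by $\Psi$, by Lemma 1.2. It is fixed by $\Phi$ modulo $h^{n+1}$, by (a) and counitality. We obtain $\delta\omega=0$. Take $e=-(s\otimes s)\omega$, where $s$ is the section defined by the complement $\mathfrak g^*$. This gives (c) modulo $h^{n+1}$, and it does not change $\Phi_n$, since $\delta e=0$.

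*Condition (b).* Now that $\Phi_n\in U\mathfrak g^{\otimes3}$, congruence (8) holds with right side zero. By Lemma 1.1 applied to the first leg, there is a unique $e\in\mathfrak g^*\otimes U\mathfrak d$ with $R_n\equiv e$ modulo $U\mathfrak g\otimes U\mathfrak d$. The coefficient of $h^n$ in (7b), taken modulo $U\mathfrak g\otimes U\mathfrak d\otimes U\mathfrak d$, gives $e^{1,23}=e^{1,2}+e^{1,3}$. So $e\in\mathfrak g^*\otimes\mathfrak d$.

By (c) and Lemma 1.2, $R$ fixes $1\otimes1\in M\otimes M$ modulo $h^{n+1}$. To the same order, $R-1-h^ne$ has its first leg in the augmentation ideal of $U\mathfrak g$, and so annihilates this vector. Hence $e(1\otimes1)=0$, which means that $e\in\mathfrak g^*\otimes\mathfrak g$.

Add $h^ne$ to $E$. Since $\delta e=0$ and $e(1\otimes1)=0$, conditions (a), (c) and (d) are preserved. The new $R_n$ is congruent to $e^{2,1}\in\mathfrak g\otimes\mathfrak g^*$, so (b) holds modulo $h^{n+1}$.

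*Condition (e).* We have shown that the invariant normalized cochains $e$ for which the original $E+h^ne$ satisfies (a)–(d) modulo $h^{n+1}$ form a nonempty affine space. Consider the commuting involutions $E\mapsto\hat E^{2,1}$ and $E\mapsto\sigma(\hat E)$. Since $\hat\Psi=\Psi=(\Psi^{3,2,1})^{-1}$ and $\sigma t=-t$, they replace $(\Phi,R)$ by
$$\big((\hat\Phi^{3,2,1})^{-1},\ \hat R^{-1}\big)\qquad\text{and}\qquad\big(\sigma\hat\Phi,\ \sigma\hat R\big)\tag9$$
respectively. So they preserve (a)–(d) and act on this affine space. Averaging over the group of order four which they generate gives an $e$ for which (e) also holds. This completes the induction.

By (a), $\Phi$ satisfies (1) relative to the standard coproduct. Its symmetries follow from (d), (e) and (9). The coefficient of $h^2$ in (7a) is
$$R_2^{12,3}-R_2^{1,3}-R_2^{2,3}=c^{1,3}c^{2,3}+\Phi_2^{3,1,2}-\Phi_2^{1,3,2}+\Phi_2.$$
Applying $\operatorname{Alt}$ and using (5), we get $0=-3Z+3\operatorname{Alt}\Phi_2$. ∎

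From now on $E$, $\Phi$ and $R$ are fixed as in Theorem 2.1. Some choice of $\Phi$ is necessary. For example, if $\mathfrak g$ is abelian and $0\ne\varphi\in\wedge^3\mathfrak g$, then $e^{h^4\varphi}$ is a quantization of $Z=0$ for which (2) has no solution.

## §3 Construction of twists and of quantized enveloping algebras

Let $\mathfrak g=\mathfrak l\oplus\mathfrak m$, where $\mathfrak l$ is a subalgebra and $[\mathfrak l,\mathfrak m]\subset\mathfrak m$. Let $f\in(\wedge^2\mathfrak g)^{\mathfrak l}$, and assume that
$$\operatorname{CYB}(f)-Z\ \text{ has zero image in }\wedge^3(\mathfrak g/\mathfrak l).\tag{10}$$
Put $f^\sharp\xi=(\xi\otimes\mathrm{id})f$. Let $\mathfrak l^\perp,\mathfrak m^\perp\subset\mathfrak g^*$ be the annihilators of $\mathfrak l$ and $\mathfrak m$.

**Lemma 3.1** (cf. [Dr3], [KM]). *The subspace $\mathfrak b=\mathfrak l\oplus\{\xi+f^\sharp\xi:\xi\in\mathfrak l^\perp\}$ is a Lagrangian subalgebra of $\mathfrak d$. The subspace $\mathfrak q=\mathfrak m\oplus\mathfrak m^\perp$ is an $\mathfrak l$-invariant complement to it.*

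**Proof.** The subspace $\mathfrak b$ is isotropic, $\mathfrak l$-stable, of dimension $\dim\mathfrak g$, and complementary to $\mathfrak q$. It is a subalgebra if the alternating form $\langle[u,v],w\rangle$ vanishes on it. By $\mathfrak l$-stability, the form vanishes when one argument lies in $\mathfrak l$. On the elements corresponding to $\xi,\eta,\zeta\in\mathfrak l^\perp$ its value is
$$\langle[\xi,\eta],\zeta\rangle+\sum_{\rm cyclic}\langle[f^\sharp\xi,f^\sharp\eta],\zeta\rangle=(\xi\otimes\eta\otimes\zeta)(\operatorname{CYB}(f)-Z)=0.\qquad∎$$

Put
$$N_0=U\mathfrak g/U\mathfrak g\,\mathfrak l\cong\operatorname{Sym}\mathfrak m,\qquad N=U\mathfrak d/U\mathfrak d\,\mathfrak b\cong\operatorname{Sym}\mathfrak q.$$
These identifications are $\mathfrak l$-equivariant, and $N_0$ is a subcoalgebra and a $\mathfrak g$-submodule of $N$. Let $\bar f$ be the image of $f$ in $N_0\otimes N_0$. An $\mathfrak l$-invariant element $j\in(N_0\otimes N_0)[[h]]$ determines a map of $\mathfrak g$-modules
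$$\Delta_j:N_0[[h]]\to(N_0\otimes N_0)[[h]],\qquad\Delta_j(u\cdot1)=\Delta(u)j.$$

**Theorem 3.1.** *There is a counital $\mathfrak l$-invariant element $j=1\otimes1+\frac h2\bar f+O(h^2)$ such that*
$$\Phi\,(\Delta_j\otimes\mathrm{id})j=(\mathrm{id}\otimes\Delta_j)j.\tag{11}$$
*It is fixed by every element of $\Gamma$ which preserves $\mathfrak l$, $\mathfrak m$ and $f$.*

**Proof.** Define $\Delta'=E\circ\Delta:N[[h]]\to(N\otimes N)[[h]]$. This map is $\mathfrak g$-equivariant. By (6) and Lemma 1.2,
$$\Phi\,(\Delta'\otimes\mathrm{id})\Delta'=(\mathrm{id}\otimes\Delta')\Delta',\qquad(\Delta')^{\rm op}=R\,\Delta'.\tag{12}$$
We shall deform $N_0$ to a subcoalgebra for $\Delta'$.

An $\mathfrak l$-invariant vector $v=1+O(h)\in N[[h]]$ with $\epsilon(v)=1$ determines a $\mathfrak g$-map $\iota:N_0[[h]]\to N[[h]]$ with $\iota(1)=v$. Modulo $h$ this map is the inclusion. We look for $v$ and $j$ such that
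$$\Delta'v=(\iota\otimes\iota)j.\tag{13}$$
This suffices. Indeed, (13) gives $\Delta'\iota=(\iota\otimes\iota)\Delta_j$, and then (11) follows from (12), since $\iota^{\otimes3}$ is injective.

In $N$ we have $\mathfrak l\cdot1=0$ and $\xi\cdot1=-f^\sharp\xi\cdot1$ for $\xi\in\mathfrak l^\perp$. Hence $c(1\otimes1)=-\bar f$ and $E_1(1\otimes1)=\frac12\bar f$. So $v=1$ and $j=1\otimes1+\frac h2\bar f$ solve (13) modulo $h^2$.

Suppose that
$$\Delta'v\equiv(\iota\otimes\iota)j+h^n\omega\pmod{h^{n+1}},\qquad n\geq 2.$$
Then $\omega$ is a normalized $\mathfrak l$-invariant cochain. Apply the two identities (12) to $v$. Modulo $h^{n+1}$ they give
$$h^n\delta\omega\equiv\iota^{\otimes3}\big(\Phi(\Delta_j\otimes\mathrm{id})j-(\mathrm{id}\otimes\Delta_j)j\big),$$
$$h^n(\omega^{2,1}-\omega)\equiv(\iota\otimes\mathrm{id})\big(R\,(\mathrm{id}\otimes\iota)j-(\mathrm{id}\otimes\iota)j^{2,1}\big).$$
In the first congruence we used Theorem 2.1(a) to move $\Phi$ past $\iota^{\otimes3}$. In the second we used Theorem 2.1(b) to move $R$ past $\iota\otimes\mathrm{id}$.

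Since $\iota$ is the inclusion modulo $h$, the two expressions in large parentheses are divisible by $h^n$. It follows that
$$\delta\omega\in N_0^{\otimes3},\qquad\omega^{2,1}-\omega\in N_0\otimes N.$$
The element $\omega^{2,1}-\omega$ is antisymmetric, so it lies in $N_0\otimes N_0$. Therefore $\mathbf a(\omega)\in\wedge^2\mathfrak m$. By Lemma 1.1,
$$\omega=\delta\kappa\omega+\omega',\qquad\omega'\in(\bar N_0\otimes\bar N_0)^{\mathfrak l}.$$
Replacing $v$ by $v+h^n\kappa\omega$ and $j$ by $j+h^n\omega'$ changes $\omega$ by $-\delta\kappa\omega-\omega'$. This solves (13) modulo $h^{n+1}$. No choices were made, so $j$ has the stated invariance. ∎

Taking $\mathfrak l=0$ removes the hypothesis from the theorem of Donin and Shnider. In their notation the twist is $F=J^{-1}$, with infinitesimal $-f/2$. The existence of a quantization in this case is already known from [EH]. The next theorem also supplies, for every $f$, the symmetries of [DS, Theorem 4.1].

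**Theorem 3.2.** *For every $f\in\wedge^2\mathfrak g$ with $\operatorname{CYB}(f)=Z$ there is a twist $J=J_f$ quantizing $f$ such that:*

*(1) $\theta(J_f)=J_{\theta f}$ for $\theta\in\Gamma$, and $J_f$ is invariant under every $x\in\mathfrak g$ which annihilates $f$;*

*(2) $J_f^{2,1}=\hat J_f=J_{-f}$;*

*(3) $\tau(J)\,J=1$.*

*The undeformed algebra $U\mathfrak g[[h]]$, with the coproduct $J^{-1}\Delta J$, is a Hopf algebra quantizing the cobracket $x\mapsto[\Delta x,f]$.*

**Proof.** Here $N=N_0=U\mathfrak g$, so (13) is solved by $v=1$ and $j=E(1\otimes1)$. Equation (11) is equation (2) for $J=j$. Property (1) follows from the invariance of $E$. Property (2) follows from Theorem 2.1(e), since $\sigma$ carries the subalgebra $\mathfrak b$ of $f$ to that of $-f$.

To obtain (3), we use the transformations $J\mapsto\Delta(u)J(u^{-1}\otimes u^{-1})$, which preserve equation (2). Since $\tau\Phi=\Phi$, the element $\tau(J)^{-1}$ also solves that equation. Suppose that $\tau(J)J\equiv1+h^n\eta$ modulo $h^{n+1}$. Then $\eta$ is a cocycle and $\tau\eta=\eta$. As $\tau=-1$ on $\wedge^2\mathfrak g$, we get $\mathbf a(\eta)=0$, so $\eta=\delta\kappa\eta$.

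In particular $\eta$ is symmetric. On the other hand, property (2) gives $\eta^{2,1}=(-1)^n\eta$, so $\eta=0$ for odd $n$. For even $n$, take $u=1+\frac12h^n\kappa\eta$. This changes $J_n$ by $-\frac12\eta$ and gives (3) modulo $h^{n+1}$. It preserves properties (1) and (2), because $u$ is even in $h$ and depends naturally on $J$.

Finally, a bialgebra deformation of a Hopf algebra has an antipode. ∎

For real $\mathfrak g$ and imaginary $h$, properties (2) and (3) say that $J$ is formally unitary in the sense of the appendix to [DS].

## §4 Construction of dynamical twists

We keep the decomposition $\mathfrak g=\mathfrak l\oplus\mathfrak m$ and let $\rho$ be a solution of (3). Then $f=\rho(0)$ is $\mathfrak l$-invariant and satisfies (10). Let $j$ be given by Theorem 3.1. Our task is to lift $j$ to a solution of (4).

The PBW product is the product of the enveloping algebra of $(\mathfrak l,h[\ ,\ ])$, transported to polynomials by symmetrization. We use three properties of it.

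- Evaluation at $0$ is multiplicative.
- The shift is a coassociative algebra homomorphism. We write $g_{(34)}$ for the shift by legs 3 and 4 together.
- An $\mathfrak l$-invariant element with legs 3 and 4 commutes with $g_{(34)}$ for every $g\in\mathcal O$.

For polynomials, the first two properties describe the counit and the coproduct. The third is the definition of invariance when $g$ is linear, and follows for polynomial $g$ by multiplicativity. All three extend to $\mathcal O$, because at each order in $h$ they are identities between differential operators.

Write $u\wedge u'=\mathbf a(u\otimes u')$. For $u\in\wedge^p\mathfrak g\otimes\mathcal O$ define
$$du=-\sum_il_i\wedge\partial_iu,\qquad d_\rho u=\frac12\sum_{m=1}^p(-1)^{m-1}\,\mathbf a\big[\rho^{m,m+1},\,u^{1,\dots,m\,m+1,\dots,p+1}\big],\qquad D=d+d_\rho.$$
In $d_\rho$ functions are multiplied pointwise. For $\mathfrak l=0$, the operator $D$ is, up to a constant, the Chevalley–Eilenberg differential used in [DS].

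Let $p_0u$ be the component of $u(0)$ in $\wedge\mathfrak m$. Let $i_\lambda$ be contraction with $\lambda\in\mathfrak l^*$, extended by zero on $\mathfrak m$. On $\wedge^q\mathfrak l\otimes\wedge\mathfrak m\otimes\mathcal O$ put $H=0$ if $q=0$, and
$$(Hu)(\lambda)=-\int_0^1z^{q-1}\,i_\lambda u(z\lambda)\,dz\qquad\text{if }q\ge1.$$
In the formal case we integrate term by term. The operator $-d$ is the de Rham differential on $\mathfrak l^*$ with coefficients in $\wedge\mathfrak m$, so the Poincaré lemma gives
$$dH+Hd=1-p_0,\qquad H^2=0,\qquad(Hu)(0)=0.\tag{14}$$
All these operators commute with the action of $\mathfrak l$.

**Lemma 4.1.** *The operator $1+Hd_\rho$ is bijective on $\wedge^p\mathfrak g\otimes\mathcal O$, and hence on its $\mathfrak l$-invariants.*

**Proof.** We show that the Neumann series converges. In the formal case this is clear, since $Hd_\rho$ raises the order of vanishing at $0$. In the other cases, restriction to a ray gives
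$$(Hd_\rho u)(y\lambda)=-\sum_{q\geq1}\int_0^y(z/y)^{q-1}\,i_\lambda\,(d_\rho u)^{[q]}(z\lambda)\,dz,\qquad0<y\le1,$$
where $[q]$ denotes the component in $\wedge^q\mathfrak l\otimes\wedge\mathfrak m$. Thus $(Hd_\rho)^nu(\lambda)$ is an integral over the simplex $1\ge z_1\ge\dots\ge z_n\ge0$ of a product of $n$ matrices applied to $u(z_n\lambda)$. For $\lambda$ in a compact set, each factor and its $\lambda$-derivatives up to a given order $m$ are uniformly bounded. The derivatives of order at most $m$ of $(Hd_\rho)^nu$ are therefore bounded by $(n+1)^mC^{n+1}/n!$. ∎

For $P\in U\mathfrak g^{\otimes p}\otimes\mathcal O$, put $\pi(P)=P(0)\cdot1^{\otimes p}\in N_0^{\otimes p}$. The map $\pi$ commutes with $\delta$, with permutations of legs, and with $\mathfrak l$. The section $s:N_0\to U\mathfrak g$ defined by $\mathfrak m$, applied to each leg, is a right inverse of $\pi$ with the same properties.

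Call $J$ *admissible* if it is counital and $\mathfrak l$-invariant, $J=1+\frac h2\rho+O(h^2)$, and $\pi(J)=j$ to all orders. For admissible $J$, define $X$ by
$$\Phi\,J^{12,3}J^{1,2}_{(3)}=J^{1,23}J^{2,3}\,X.\tag{15}$$
Then $X$ is counital and $\mathfrak l$-invariant. Also $X\equiv1$ modulo $h^2$, because $\delta\rho=0$.

**Lemma 4.2.** *Let $J$ be admissible, with $X\equiv1+h^n\xi$ modulo $h^{n+1}$ for some $n\ge2$. Put $a=\mathbf a(\xi)$.*

*(1) By changing $J_n$ we can arrange that $\xi=a$, with $J$ still admissible.*

*(2) We have $p_0a=0$ and $Da=0$.*

*(3) If $n=2$, then $a=0$.*

*(4) Let $n\ge3$, and let $\chi\in(\wedge^2\mathfrak g\otimes\mathcal O)^{\mathfrak l}$ vanish at $0$. Then $J+h^{n-1}\chi$ is admissible and solves (4) modulo $h^n$, and $a$ is replaced by $a-D\chi$.*

**Proof.** We first derive a pentagon identity for $X$. Put
$$A_1=J^{123,4}J^{12,3}_{(4)}J^{1,2}_{(34)},\qquad A_2=J^{123,4}J^{1,23}_{(4)}J^{2,3}_{(4)},\qquad A_3=J^{1,234}J^{23,4}J^{2,3}_{(4)},$$
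$$A_4=J^{1,234}J^{2,34}J^{3,4},\qquad A_5=J^{12,34}J^{3,4}J^{1,2}_{(34)}=J^{12,34}J^{1,2}_{(34)}J^{3,4}.$$
From (15) and the invariance of $\Phi$ we get
$$\Phi^{1,2,3}A_1=A_2X^{1,2,3}_{(4)},\qquad\Phi^{1,23,4}A_2=A_3Y_2,\qquad\Phi^{2,3,4}A_3=A_4X^{2,3,4},$$
$$\Phi^{12,3,4}A_1=A_5Y_1,\qquad\Phi^{1,2,34}A_5=A_4Y_3,$$
where
$$Y_1=(J^{1,2}_{(34)})^{-1}X^{12,3,4}J^{1,2}_{(34)},\quad Y_2=(J^{2,3}_{(4)})^{-1}X^{1,23,4}J^{2,3}_{(4)},\quad Y_3=(J^{3,4})^{-1}X^{1,2,34}J^{3,4}.$$
Identity (1) now gives
$$X^{2,3,4}\,Y_2\,X^{1,2,3}_{(4)}=Y_3Y_1.\tag{16}$$
The coefficient of $h^n$ in (16) says that $\delta\xi=0$.

Modulo $h^{n+1}$, the element $h^n\xi$ is the difference of the two sides of (4). Since $\pi(J)=j$ and $\mathfrak l$ annihilates $1\in N_0$, the map $\pi$ takes these two sides to the two sides of (11). Hence $\pi\xi=0$. As $a=\frac16\operatorname{Alt}\xi$, we also have $\pi a=0$, that is, $p_0a=0$.

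Put $e=\kappa\xi-s\pi\kappa\xi$. Then $e$ is invariant and $\pi e=0$. Moreover $\delta e=(1-s\pi)(\xi-a)=\xi-a$. Adding $h^ne$ to $J$ changes $\xi$ by $-\delta e$, which proves (1).

This correction does not change $a$, so in proving $Da=0$ we may assume that $\xi=a$. Since $2n>n+1$, the coefficient of $h^{n+1}$ in (16) is
$$\delta X_{n+1}+\sum_il_i^{4}\,\partial_ia^{1,2,3}+\frac12\Big([\rho^{1,2},a^{12,3,4}]-[\rho^{2,3},a^{1,23,4}]+[\rho^{3,4},a^{1,2,34}]\Big)=0.$$
Applying $\mathbf a$ gives $da+d_\rho a=0$. This proves (2).

For $n=2$ we have
$$\xi=\Phi_2-\delta J_2+\frac12\sum_il_i^3\,\partial_i\rho^{1,2}+\frac14\big(\rho^{1,3}\rho^{1,2}+\rho^{2,3}\rho^{1,2}-\rho^{1,2}\rho^{2,3}-\rho^{1,3}\rho^{2,3}\big).$$
The operator $\operatorname{Alt}$ takes each of the four signed terms in parentheses to $-\operatorname{CYB}(\rho)$. So $\operatorname{Alt}\xi$ is the right side of equation (3) minus its left side. This proves assertion (3).

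In the situation of (4), the coefficient of $h^{n-1}$ in the equation is unchanged, because $\delta\chi=0$. The element $\xi$ changes by $\sum_il_i^3\,\partial_i\chi^{1,2}+\frac12Q$, where
$$\begin{aligned}Q&=\rho^{12,3}\chi^{1,2}+\chi^{12,3}\rho^{1,2}-\rho^{1,23}\chi^{2,3}-\chi^{1,23}\rho^{2,3}\\&=-[\rho^{1,2},\chi^{12,3}]+[\rho^{2,3},\chi^{1,23}]+(\rho^{1,3}\chi^{1,2}+\rho^{1,2}\chi^{1,3})-(\rho^{1,3}\chi^{2,3}+\rho^{2,3}\chi^{1,3}).\end{aligned}$$
Each of the last two expressions in parentheses is symmetric in a pair of legs, so $\mathbf a$ annihilates it. Thus $a$ changes by $-d\chi-d_\rho\chi$. ∎

For $\mathfrak l=0$, the relation $Da=0$ and the effect of $\chi$ are Lemma 3.4 of [DS]. The additional information is the equation $p_0a=0$, which comes from Theorem 3.1 and takes the place of their cohomological hypothesis.

**Theorem 4.1.** *Let $\mathfrak g$ be a finite dimensional Lie algebra, let $Z\in(\wedge^3\mathfrak g)^{\mathfrak g}$, and let $\Phi$ be the quantization of $Z$ given by Theorem 2.1. Let $\mathfrak l\subset\mathfrak g$ be a subalgebra with an $\mathfrak l$-invariant complement, and let $\mathcal O$ be any of the algebras listed in §0. Then for every solution $\rho\in(\wedge^2\mathfrak g\otimes\mathcal O)^{\mathfrak l}$ of (3) there is a counital solution*
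$$J=1+\tfrac h2\rho+O(h^2)\in(U\mathfrak g^{\otimes2}\otimes\mathcal O)^{\mathfrak l}[[h]]$$
*of the dynamical twist equation (4).*

**Proof.** The element $1+\frac h2\rho+\sum_{n\ge2}h^ns(j_n)$ is admissible. By parts (1) and (3) of Lemma 4.2, we can correct it to an admissible solution modulo $h^3$.

Let $J$ be an admissible solution modulo $h^n$, with $n\ge3$, and let $a$ be as in Lemma 4.2. By Lemma 4.1 there is an invariant $\chi$ such that
$$\chi=H(a-d_\rho\chi).$$
By (14), $\chi(0)=0$ and $H\chi=0$, and hence $\chi=Hd\chi$. Replace $J$ by $J+h^{n-1}\chi$. The new obstruction is $a'=a-D\chi$, and
$$Ha'=H(a-d_\rho\chi)-Hd\chi=0.$$
Lemma 4.2(2) applies to the new $J$ as well, so $p_0a'=0$ and $da'=-d_\rho a'$. By (14),
$$a'=Hda'=-Hd_\rho a'.$$
Lemma 4.1 now gives $a'=0$, and Lemma 4.2(1) gives an admissible solution modulo $h^{n+1}$. This step changes only $J_{n-1}$ and $J_n$, so the process converges $h$-adically. ∎

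The hypothesis on $\mathfrak l$ holds whenever $\mathfrak l$ acts semisimply on $\mathfrak g$. It also holds whenever an invariant symmetric form on $\mathfrak g$ is nondegenerate on $\mathfrak l$. If $\mathfrak l$ is abelian, the origin can be moved to any point. Theorem 4.1 then quantizes a meromorphic $\rho$ on every convex open set where it is regular.

## §5 Quantum dynamical $R$-matrices and homogeneous spaces

The first application answers, in the reductive case, the question of Calaque mentioned in §0.

**Corollary 5.1.** *Let $t_0\in\mathfrak g\otimes\mathfrak g$ be symmetric and invariant, and let $Z=\frac14[t_0^{1,2},t_0^{2,3}]$. Then Theorem 4.1 also holds with $\Phi$ replaced by $\Psi_0=\Psi(ht_0^{1,2},ht_0^{2,3})$. Consequently, every quasitriangular classical dynamical $r$-matrix $\rho+\frac12t_0$ over a base with an invariant complement is the classical limit of a solution of the quantum dynamical Yang–Baxter equation.*

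**Proof.** Define $p:\mathfrak d\to\mathfrak g$ to be the identity on $\mathfrak g$, with $p(\xi)=\frac12(\xi\otimes\mathrm{id})t_0$ for $\xi\in\mathfrak g^*$. Since $t_0$ is invariant and $\frac14[t_0^{1,3},t_0^{2,3}]=-Z$, the map $p$ is a homomorphism. It sends $c$ to $\frac12t_0$ and $t$ to $t_0$. So $E'=(p\otimes p)E$ is invariant and equals $1+O(h^2)$.

Applying $p$ to (6), which leaves $\Phi$ unchanged, shows that $\Phi$ is the twist of $\Psi_0$ by $E'$. If $J$ solves (4) for $\Phi$, the invariance of $E'$ shows that $J'=(E')^{-1}J$ solves (4) for $\Psi_0$, with the same classical limit. By [EE1, Theorem 4.2], for any such $J'$ the element $(J'^{\,2,1})^{-1}e^{ht_0/2}J'$ is a quantum dynamical $R$-matrix quantizing $\rho+\frac12t_0$. ∎

For the second application, let $G$ be a connected real Lie group. Let $r\in\wedge^2\mathfrak g$ be such that $Z=\operatorname{CYB}(r)$ is invariant. Give $G$ the Poisson–Lie structure $r^{\rm left}-r^{\rm right}$, and let $U_h\mathfrak g$ be the Hopf algebra defined by $J_r$ in Theorem 3.2.

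**Corollary 5.2.** *Let $L\subset G$ be a closed subgroup whose Lie algebra has an $\operatorname{Ad}(L)$-invariant complement. Every Poisson structure on $G/L$ for which the action of $G$ is Poisson is quantized by a $U_h\mathfrak g$-equivariant star product.*

**Proof.** Let $\Pi$ be the Poisson bivector, and let $r_{G/L}$ be the image of $r$ under the action. The action is Poisson exactly when $\Pi+r_{G/L}$ is $G$-invariant. This invariant bivector is given by some $f\in(\wedge^2\mathfrak m)^L$. The bivector $f^{\rm left}-r^{\rm right}$ on $G$ projects to $\Pi$, and its Schouten square is a nonzero multiple of $(\operatorname{CYB}(f)-Z)^{\rm left}$. So the Jacobi identity for $\Pi$ is condition (10).

The element $j$ of Theorem 3.1 is $\operatorname{Ad}(L)$-invariant, and $N_0$ is the space of distributions on $G/L$ supported at the base point. Hence $\Delta_j$ extends to a $G$-equivariant comultiplication on finitely supported distributions. Its transpose is a series of bidifferential operators. By (11), $\Phi(\Delta_j\otimes\mathrm{id})\Delta_j=(\mathrm{id}\otimes\Delta_j)\Delta_j$.

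Put $\Delta_\star=J_r^{-1}\Delta_j$. Equation (2) for $J_r$, with the same $\Phi$, shows that $\Delta_\star$ is coassociative. It is counital, and it is equivariant for the coproduct $J_r^{-1}\Delta J_r$. Its transpose is the required star product, whose commutator at first order is given by $(\Pi+r_{G/L})-r_{G/L}=\Pi$. ∎

Every Poisson–Lie structure on a connected semisimple group is of the form considered here. So Corollary 5.2 applies to all Poisson homogeneous spaces of compact connected semisimple Poisson–Lie groups. Earlier results of this kind, for semisimple orbits and for stabilizers of maximal rank, are in [DGS] and [DO].
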